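\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\smallskip\noindent{\it #1:}\ }
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\HH}{{\cal H}}
\newcommand{\LL}{{\cal L}}
\newcommand{\RR}{{\cal R}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Existence of a Rich Stationary Universe\\ in the Theory of Local Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\em Abstract.}
Kitada's theory of local times postulates a stationary universe of infinitely
many particles whose finite subsystems carry clocks. It is proved that Newtonian
attraction produces such a universe for every summable sequence of masses. The
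finite Hamiltonians converge to a selfadjoint total Hamiltonian which has a
ground state. In every ground state, the reduced density matrix of every finite
subsystem has the largest support that permutation symmetry allows. For distinct
masses it has no kernel, and we obtain a model of Kitada's quantum axioms which
is rich in his sense. The proof reads the mass density of a subsystem from the
momentum tail of a very light outside particle. As an application, the state of
each subsystem is shown to determine its local time, and an explicit lower bound
for the uncertainty of that time is derived.}

\section{Introduction}

In Kitada's theory \cite{K1,K2} the universe is a bound state, and time belongs
only to its finite subsystems. Theorem 2 of \cite{K2} asserts that the axioms of
this theory are consistent. The argument is that the relativistic Axioms 4--5
concern variables on which the quantum Axioms 1--3 are silent.

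That argument does not exhibit a solution of Axioms 1--3 in which the local
clocks exist. The clock $e^{-itH_F}$ of a finite set $F$ of particles must act
on the space of states which the universe makes available to $F$, and this space
must contain scattering states. Neither property is evident. Both hold if, for
every $F$, the space is the whole internal Hilbert space of $F$. Such a universe
is called {\it rich} in \cite{K2}, but no example is given there.

\hd{The existing results:}

\smallskip\noindent 1) Local motion in a stationary state

Kitada and Fletcher \cite{KF} give a five-body example, and a general argument,
to the effect that a subsystem of a finite bound system need not be bound. This
concerns the presence of one unbound vector. Kitada \cite{K3} returns to local
motion, and still takes richness as a hypothesis when he interprets local time.
In the related scheme of Page and Wootters \cite{PW}, a suitable clock is part
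of the data.

\smallskip\noindent 2) Reduced density matrices of Coulomb systems

Richness says that certain reduced density matrices have no common kernel. The
corresponding question in quantum chemistry is whether occupation numbers can
vanish.

a) The one-particle density matrix of an atomic or molecular ground state has
infinite rank (Friesecke \cite{Fr}).

b) The asymptotics of its eigenvalues are known (Sobolev \cite{So}, Fournais and
Sobolev \cite{FS}). Neither a) nor b) excludes a kernel.

c) A kernel has been excluded for some explicit two-particle wave functions
(Giesbertz and van Leeuwen \cite{GL}).

\smallskip\noindent 3) Nonrelativistic Reeh--Schlieder theorems

Requardt \cite{Rq} and Pach\'on \cite{Pa} prove density theorems for operations
performed in a spatial region during an interval of an external time. Here the
subsystems are sets of particles, and no external time may be used.

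\medskip
The purpose of this paper is to construct the stationary universe and prove its
richness, with Newtonian attraction as the only force. The assumption is that
the total mass is finite; no coupling is required to be small. We determine the
support of the reduced state exactly, for subsystems of every size and for every
ground state. To our knowledge both the construction and this determination are
new. We add nothing to the relativistic part of \cite{K2}.

The main theorems are stated in Section 2. The universe is constructed in
Section 3. Section 4 contains the central estimate, from which richness is
deduced in Section 5. Section 6 treats the uncertainty of time.

\section{Local times}

\hd{Local Hamiltonians:}

We take $\hbar$ and Newton's constant equal to 1, and assume throughout that
\[
m_j>0\quad(j\in{\bf N}),\qquad M=\sum_{j=1}^\infty m_j<\infty .
\]
The letters $F,G,K$ denote finite non-empty subsets of ${\bf N}$. Limits in $F$
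are taken with respect to inclusion. We put $G_n=\{1,\dots,n\}$ and
$M_F=\sum_{j\in F}m_j$.

Let $X^F=\{(x_j)_{j\in F}:x_j\in R^3,\ \sum m_jx_j=0\}$, with the metric
$\sum m_j|x_j|^2$, and let $\hh_F=L^2(X^F)$. We also regard the elements of
$\hh_F$ as translation invariant functions of the $x_j$. With
$p_j=-i\nabla_{x_j}$, set
\begin{equation}
H_F=T_F+V_F,\qquad T_F=\sum_{j\in F}\frac{p_j^2}{2m_j},\qquad
V_F=-\sum_{i,j\in F,\ i<j}\frac{m_im_j}{|x_i-x_j|}.
\label{HF}
\end{equation}
For one particle, $\hh_F={\bf C}$ and $H_F=0$. We define
\[
E_F=\inf\sigma(H_F),\qquad \la=\inf_FE_F,\qquad
\ep_F=\frac{M^2}{2}\sum_{j\notin F}m_j^3 .
\]
For $F\subset G$ we have the orthogonal decomposition $X^G=X^F\oplus X^G_F$.
Accordingly $\hh_G=\hh_F\otimes L^2(X^G_F)$ and $T_G=T_F+T^G_F$. We omit factors
$\otimes I$.

Let $\hh_F^s\subset\hh_F$ consist of the functions invariant under all exchanges
of particles of equal mass. This subspace reduces $H_F$. It equals $\hh_F$
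precisely when the masses in $F$ are distinct.

\hd{The axioms:}

In this notation, a universe in the sense of \cite{K2} is a vector
$\phi=(\phi_F)\ne0$ in $\bigoplus_F\hh_F$. Axioms 2 and 3 ask for canonical
variables and for Hamiltonians with pair potentials of relative bound less than
1. They are satisfied by \eqref{HF}. Axiom 1 asks that
$H_F\phi_F=\la_F\phi_F$, where the numbers $\la_{F_n}$ tend to a common limit
along all increasing chains with $\sharp(F_n)=n$. The later version in
\cite{K3} asks for non-zero components along a chain exhausting ${\bf N}$.

The {\it local universe} $\HH_F(\phi)$ is the smallest closed subspace of
$\hh_F$ containing $\phi_G(\cdot,y)$ for all $G\supset F$ and almost all
$y\in X^G_F$. It is {\it non-trivial} if it is not contained in the closed span
of the eigenvectors of $H_F$. The universe is {\it rich} if
$\HH_F(\phi)=\hh_F$ for all $F$.

Axiom 1 involves only a list of finite systems. We shall also construct a single
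state of all the particles.

\hd{Definition 1.}
\begin{itemize}
\item A {\bf realization} is a Hilbert space $\HH$ carrying normal unital
representations of all the algebras $B(\hh_F)$, compatible with the embeddings
$A\mapsto A\otimes I$. Thus $\HH=\hh_F\otimes\LL_F$ for each $F$, with some
Hilbert space $\LL_F$.
\item For a semibounded operator $A$, $\av{A}_\Psi$ denotes its quadratic form
at $\Psi$, with value $+\infty$ outside the form domain.
\item A unit vector $\Omega\in\HH$ is a {\bf ground state} if
$\lim_F\av{H_F}_\Omega=\la$.
\item Its {\bf local state} $\rho_F$ is the partial trace of
$|\Omega\rangle\langle\Omega|$ over $\LL_F$.
\end{itemize}

\hd{Main theorems:}

\hd{Theorem 1.} The number $\la$ is finite. There is a separable irreducible
realization $\HH$ with a ground state $\Omega$. The form
$\Psi\mapsto\lim_F\av{H_F}_\Psi$ defines a selfadjoint operator $H\ge\la$ in
$\HH$, $H_{G_n}\to H$ in the strong resolvent sense, and $H\Omega=\la\Omega$.

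\hd{Theorem 2.} For every ground state in every realization, and for every $F$,
\[
\overline{\operatorname{Ran}\rho_F}=\hh_F^s .
\]
In particular $\ker\rho_F=\{0\}$ if and only if the masses in $F$ are distinct.

\medskip
Equivalently, the partial inner products of $\Omega$ with vectors of $\LL_F$ are
dense in $\hh_F^s$. Every state in $\hh_F^s$ can therefore be produced, to any
accuracy and with positive probability, by conditioning on the remaining degrees
of freedom.

\hd{Theorem 3.} Each $H_{G_n}$ has a positive normalized ground state
$\varphi_n$. Set $\phi_{G_n}=2^{-n}\varphi_n$, and $\phi_F=0$ for all other $F$.
Then Axioms 1--3 hold, in the forms of both \cite{K2} and \cite{K3}, and
$\HH_F(\phi)=\hh_F^s$ for all $F$. Every local universe with $\sharp(F)\ge2$ is
non-trivial and invariant under $e^{-itH_F}$. The universe $\phi$ is rich if and
only if all the masses are distinct.

\hd{Facts from many-body theory:}

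We use the following standard results; see \cite{RS,CFKS}, and \cite{Si} for (e).

(a) For Hilbert space valued $\psi\in H^1(R^3_y)$ and $z\in R^3$,
\begin{equation}
\av{|y-z|^{-1}}_\psi\le\|\psi\|\,\|\nabla\psi\|,\qquad
\||y-z|^{-1}\psi\|\le2\|\nabla\psi\|.
\label{Hardy}
\end{equation}
The same holds when $z$ is a function of variables other than $y$.

(b) (HVZ theorem.) The bottom of the essential spectrum of $H_F$ is the minimum
of $E_A+E_B$ over the partitions of $F$ into two non-empty sets. If $E_F$ is an
eigenvalue, it is simple and has a positive eigenfunction.

(c) (Virial theorem and Balslev--Combes theorem.) The spectrum of $H_F$ in
$(0,\infty)$ is purely absolutely continuous.

(d) (IMS formula.) If $\sum J_\alpha^2=1$ for finitely many smooth real
functions with bounded gradients, then
$H_F=\sum J_\alpha H_FJ_\alpha-\frac12\sum|\nabla J_\alpha|^2$.

(e) The limit of an increasing sequence of closed semibounded forms is closed.
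If it is densely defined, the associated operators converge in the strong
resolvent sense.

\section{Stationary universe}

\hd{Energy estimates:}

\hd{Lemma 1.} (i) If $F\subset G$, then $H_G-\ep_G\ge H_F-\ep_F$.

(ii) Each $E_F$ is an eigenvalue. If $A\cap B=\emptyset$, $i\in A$ and $j\in B$,
then
\begin{equation}
E_{A\cup B}\le E_A+E_B-c_{ij},\qquad c_{ij}=\frac{m_i^3m_j^3}{2(m_i+m_j)}.
\label{bind}
\end{equation}

(iii) $E_F-\ep_F\le\la\le E_F\le0$, and $T_F\le2H_F-4\la$.

\pf{Proof} (i) It suffices to take $G=F\cup\{j\}$. Let $y$ and $z_i$ be the
positions of $j$ and of $i\in F$ relative to the center of mass of $F$. Let
$\mu\le m_j$ be the reduced mass of $j$ and $F$. By \eqref{Hardy},
\[
H_G-H_F=-\frac{\Delta_y}{2\mu}-m_j\sum_{i\in F}\frac{m_i}{|y-z_i|}
\ge\min_{s\ge0}\Big(\frac{s^2}{2\mu}-m_jMs\Big)\ge-\frac{M^2m_j^3}{2}.
\]

(ii) We use induction on the number of particles, with a trial function of the
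kind used in \cite{GLL}. Let $\varphi_A,\varphi_B$ be positive normalized ground
states, and let $g$ be that of the pair $\{i,j\}$. Put
$\psi=g(x_i-x_j)\varphi_A\varphi_B$. We integrate in the variables $x_l-x_i$
($l\in A\setminus\{i\}$), $x_l-x_j$ ($l\in B\setminus\{j\}$) and $x_i-x_j$. In
these variables $\psi^2$ is a product of three probability densities. The
eigenvalue equations for $\varphi_A,\varphi_B$ and an integration by parts give
\[
\av{T_{A\cup B}+V_A+V_B}_\psi
=E_A+E_B+\Big(\frac1{2m_i}+\frac1{2m_j}\Big)\|\nabla g\|^2 .
\]
The interactions between $A$ and $B$ are negative. Keeping only that of $i$ and
$j$, we obtain \eqref{bind}, since $-c_{ij}$ is the ground state energy of this
pair. As \eqref{bind} holds for each partition, $E_{A\cup B}$ is an eigenvalue
by (b).

(iii) By (ii), $E_F$ is non-positive and decreases as $F$ grows. By (i),
$E_G\ge E_F-\ep_F$ for $G\supset F$. Finally, scaling gives
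$\frac12T_F+V_F\ge2E_F\ge2\la$. \qed

\medskip
By (i), $\lim_F\av{H_F}_\Psi$ exists in $[\la,\infty]$ for every unit vector. By
(i) and (iii), a unit vector $\Omega$ is a ground state if and only if
\begin{equation}
\tr\rho_F(H_F-E_F)\le\ep_F\qquad\mbox{for all }F.
\label{gs}
\end{equation}
This implies $\tr\rho_FT_F\le C_0:=M^5+4|\la|$. By (i), the partial traces of
$\varphi_n$ satisfy \eqref{gs} for $F\subset G_n$.

The next lemma prevents a particle from escaping as more particles are added.
Its use depends on the fact that $c_{ij}$ is independent of $K$.

\hd{Lemma 2.} For distinct $i,j\in K$ and $R\ge1$,
\[
H_K-E_K\ge c_{ij}\,1(|x_i-x_j|>2R)-C_K/R .
\]

\pf{Proof} Let $N=\sharp(K)$. Take a smooth $0\le\vartheta\le1$ which is 0 on
$[0,\frac12]$ and 1 on $[1,\infty)$. For the partitions $K=A\cup B$ with
$i\in A$, $j\in B$, set
\[
\theta_A=\prod_{l\in A,\ l'\in B}\vartheta(N|x_l-x_{l'}|/R),\qquad
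\theta_0=1-\vartheta(|x_i-x_j|/(2R)).
\]
If $|x_i-x_j|\le R$, then $\theta_0=1$. Otherwise the $N$ numbers $|x_l-x_i|$
leave a gap of length at least $R/N$ in $[0,|x_i-x_j|]$, so some $\theta_A$
equals 1. Hence the functions
$J_\alpha=\theta_\alpha(\sum_\beta\theta_\beta^2)^{-1/2}$ satisfy
$|\nabla J_\alpha|\le C_K/R$.

On the support of $J_A$ the interaction between $A$ and $B$ is at least
$-C_K/R$. By \eqref{bind}, $J_A(H_K-E_K)J_A\ge(c_{ij}-C_K/R)J_A^2$. Also
$J_0(H_K-E_K)J_0\ge0$, and $\sum_AJ_A^2=1$ where $|x_i-x_j|>2R$. Now apply (d).
\qed

\hd{The infinite system:}

Let $\Sigma$ be the convex set of families $(\rho_F)$ of density matrices which
are compatible under partial traces and satisfy \eqref{gs}.

\hd{Lemma 3.} For each $n$, let $(\rho^{(n)}_F)_{F\subset G_n}$ be compatible
and satisfy \eqref{gs}. Then a subsequence converges, in trace norm for every
$F$, to an element of $\Sigma$.

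\pf{Proof} By Lemma 2, once $G_n\supset K$, the probability of $|x_i-x_j|>2R$ is
at most $(\ep_K+C_K/R)/c_{ij}$. This is made arbitrarily small by choosing first
$K$ and then $R$. Moreover $\tr\rho^{(n)}_FT_F\le C_0$. Therefore the compact
operators $B_R=1(|x|\le R)\,1(T_F\le R)$ on $\hh_F$ satisfy
\[
\lim_{R\to\infty}\limsup_{n\to\infty}
\|\rho^{(n)}_F-B_R\rho^{(n)}_FB_R^*\|_1=0 .
\]
So $\{\rho_F^{(n)}\}_n$ is relatively compact in trace norm. Take a diagonal
subsequence. Compatibility passes to the limit, and so does \eqref{gs}, by lower
semicontinuity. \qed

\medskip
An element of $\Sigma$ defines a state $\omega$ on the inductive limit of the
$C^*$-algebras $B(\hh_F)$. For each local operator $A$, the functional
$\omega(A^*\cdot A)$ is normal on every $B(\hh_F)$. Hence the GNS space of
$\omega$ is a realization, and its cyclic vector $\Omega$ is a ground state.

\pf{Proof of Theorem 1} The number $\la$ is finite by Lemma 1. By Lemma 3,
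$\Sigma$ is compact in the product of the trace norm topologies. Applying that
lemma to the $\varphi_n$ shows that $\Sigma\ne\emptyset$. By the Krein--Milman
theorem, $\Sigma$ has an extreme point $\omega$.

Suppose $\omega=t\omega_1+(1-t)\omega_2$ with states $\omega_1,\omega_2$ and
$0<t<1$. Both states are dominated by multiples of $\omega$, so they are given
by density matrices on each $\hh_F$. Their limiting energies are at least $\la$
and have average $\la$. Both therefore lie in $\Sigma$, and equal $\omega$. Thus
$\omega$ is pure and its GNS representation is irreducible.

The vectors $A\Omega$ with $A=|f\rangle\langle g|$, $f\in H^1(X^F)$,
$g\in\hh_F$ and $F$ arbitrary span a dense subspace. In particular $\HH$ is
separable. Since $A$ commutes with $T_F^G$ for $G\supset F$,
\[
\av{H_G}_{A\Omega}\le\av{T_F}_{A\Omega}+\av{T^G_F}_{A\Omega}
\le\av{T_F}_f\|g\|^2+C_0\|A\|^2 .
\]
So the limit of the increasing forms $H_{G_n}-\ep_{G_n}$ is densely defined. By
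(e) it defines a selfadjoint operator $H\ge\la$, and $H_{G_n}\to H$. The vector
$\Omega$ minimizes the form, whence $H\Omega=\la\Omega$. \qed

\section{One light particle in the gravitational field}

Fix a ground state $\Omega$ in any realization, and a set $F$ with
$\sharp(F)\ge2$. For every $j\in{\bf N}$, let $z_j$ be the position of particle
$j$ relative to the center of mass of $F$. The Fourier transform of the mass
density of $F$,
\[
w_k=\sum_{j\in F}m_je^{-ik\cdot z_j}\qquad(k\in R^3),
\]
is a bounded multiplication operator on $\hh_F$. This section proves the
following.

\hd{Lemma 4.} If $Q\in B(\hh_F)$ and $Q\Omega=0$, then $Qw_k\Omega=0$ for all
$k$.

\medskip
The idea is as follows. A particle of small mass $m$ has momentum of order
$m^2$. To have a momentum $k$ of order 1, it must receive it from another
particle. The amplitude for this is proportional to the Fourier transform of the
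mass density, so a measurement on the light particle acts on the others as
multiplication by that function.

The resulting formula \eqref{tail} is related to the $|k|^{-4}$ tail caused by
the Coulomb cusp (see \cite{HBZ}). In our limit $k$ is fixed and $m\to0$. This
is what gives information at every $k$.

\hd{Approximate eigenvectors and coordinates:}

For $\ep_G<1$, let $\Psi_G$ be the normalization of
$1(H_G-E_G\le\ep_G^{1/2})\Omega$. By \eqref{gs}, Chebyshev's inequality and
Lemma 1(iii),
\begin{equation}
\Psi_G\to\Omega,\qquad\|(H_G-E_G)\Psi_G\|\le\ep_G^{1/2},\qquad
\av{T_G}_{\Psi_G}\le2+4|\la| .
\label{app}
\end{equation}
Let $a\notin F$ and $m=m_a$. Choose $G\supset F\cup G_a$ so large that
$\Psi=\Psi_G$ and $r=(H_G-E_G)\Psi$ satisfy
\begin{equation}
\|\Psi-\Omega\|+\|r\|\le m^6 .
\label{six}
\end{equation}
All limits in this section refer to $a\to\infty$, so that $m\to0$. Constants are
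independent of $a$ and of the particle index $j$.

Put $G'=G\setminus\{a\}$. The $z_j$ with $j\in G\setminus F$ are coordinates on
$X_F^G$, with conjugate momenta $p_j$. Write $y=z_a$ and $p=p_a$, so that
$\HH=L^2(R^3_y;\RR)$, where $\RR$ carries all the other variables. On $\RR$
define
\begin{gather*}
T(k)=T_F+\sum_{j\in G'\setminus F}\frac{p_j^2}{2m_j}+\frac{(\Pi+k)^2}{2M_F},
\qquad\Pi=\sum_{j\in G'\setminus F}p_j,\\
D(k)=T(k)+V_{G'}-E_G .
\end{gather*}
Then
\begin{equation}
H_G-E_G=\frac{p^2}{2m}+D(p)+W,\qquad W=-m\sum_{j\in G'}\frac{m_j}{|y-z_j|}.
\label{split}
\end{equation}
The shifts $p_j\mapsto p_j-m_jk/M_{G'}$ ($j\in G'\setminus F$) are implemented
by a unitary multiplication operator. They turn $T(k)$ into
$T(0)+k^2/(2M_{G'})$. Since $T(0)+V_{G'}$ is a copy of $H_{G'}$,
\begin{equation}
D(k)\ge E_{G'}-E_G\ge0\qquad(k\in R^3).
\label{Dpos}
\end{equation}

\hd{Step 1. Bounds on the momentum:}

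Taking the expectation of \eqref{split} and using \eqref{Hardy}, we get
\[
\frac{\|p\Psi\|^2}{2m}+\av{D(p)}_\Psi\le mM\|p\Psi\|+m^6 .
\]
The operators $p^2$ and $D(p)$ are non-negative and commute. Hence also
\[
\frac{\|p^2\Psi\|}{2m}\le\|W\Psi\|+\|r\|\le2mM\|p\Psi\|+m^6 .
\]
It follows that
\begin{equation}
\|p\Psi\|=O(m^2),\qquad\av{D(p)}_\Psi=O(m^3),\qquad\|p^2\Psi\|=O(m^4).
\label{mom}
\end{equation}

\hd{Step 2. Separation of the light particle:}

Let $h=p^2/(2m)-mM/|y|$ and $\alpha=m^2M$. The lowest eigenvalue of $h$ is
$e_0=-m^3M^2/2$, and the gap above it is $3m^3M^2/8$. The normalized
eigenfunction is
\[
\chi(y)=\chi(0)e^{-\alpha|y|},\qquad\chi(0)=\pi^{-1/2}M^{3/2}m^3 .
\]
Put $u=\int\chi(y)\Psi(y)\,dy\in\RR$ and $\Phi=\Psi-\chi u$. We claim that
\begin{equation}
\|\Phi\|\to0 .
\label{sep}
\end{equation}
To prove this we compare $\Psi$ with the mixed state
$\Gamma=|\chi\rangle\langle\chi|\otimes\gamma$, where $\gamma$ is the partial
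trace of $|\Psi\rangle\langle\Psi|$ over $y$. In both states $p^2$ has
expectation $O(m^4)$. Each $z_j$, $j\in G'$, has the same distribution in both.

First consider
\[
U=W+\frac{mM}{|y|}
=m\sum_{j\in G'}m_j\Big(\frac1{|y|}-\frac1{|y-z_j|}\Big)
+\frac{m(M-M_{G'})}{|y|}.
\]
Where $|z_j|\le1/m$, bound the modulus of the bracket by
$m^{-1}|y|^{-1}|y-z_j|^{-1}$ and use the second inequality of \eqref{Hardy}.
Where $|z_j|>1/m$, use the first. In either state, the modulus of the
expectation of the bracket is then at most
\[
Cm^2\big(m+\|1(|z_j|>1/m)\Omega\|+m^6\big).
\]
The last factor is bounded, and tends to 0 for each fixed $j$. Since
$\sum m_j<\infty$ and $M_{G'}\to M$, dominated convergence shows that $U$ has
expectation $o(m^3)$ in both states.

Next consider $d(s)=\av{D(sp)}_\Psi$ for real $s$. This is a quadratic
polynomial with leading coefficient $b=\|p\Psi\|^2/(2M_F)=O(m^4)$. It is
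non-negative by \eqref{Dpos}. Thus $d'(1)^2\le4b\,d(1)=O(m^7)$, and
\[
d(0)=d(1)-d'(1)+b=d(1)+O(m^{7/2}).
\]
Because $p$ has mean zero in $\chi$, we have $\tr\Gamma D(p)=d(0)+O(m^4)$. The
expectations of \eqref{split} in $\Gamma$ and in $\Psi$ now give
\[
0\le e_0+d(0)+o(m^3),\qquad\av{h}_\Psi+d(1)+o(m^3)\le m^6 .
\]
Hence $\av{h-e_0}_\Psi=o(m^3)$, and \eqref{sep} follows from the gap of $h$.

\hd{Step 3. The source term:}

Write $\widehat\Psi(k)=\int e^{-ik\cdot y}\Psi(y)\,dy\in\RR$. By \eqref{mom},
$\|p^2\Phi\|=O(m^4)$. Splitting the following integral at a radius, applying the
Schwarz inequality to both parts and optimizing the radius, we find
\begin{equation}
\int\|\widehat\Phi(q)\|\,dq\le C\|\Phi\|^{1/4}\|p^2\Phi\|^{3/4}=o(m^3).
\label{L1}
\end{equation}
Fix a compact spherical shell $\Lambda\subset R^3\setminus\{0\}$. For
$\RR$-valued functions put $|f|_\Lambda=\int_\Lambda\|f(k)\|\,dk$. We have
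\begin{equation}
-\widehat{W\Psi}(k)=\frac{m}{2\pi^2}\sum_{j\in G'}m_j
\int\frac{e^{-i(k-q)\cdot z_j}}{|k-q|^2}
\big(\widehat\chi(q)u+\widehat\Phi(q)\big)\,dq .
\label{conv}
\end{equation}
Since $\sup_q\int_\Lambda|k-q|^{-2}dk<\infty$, \eqref{L1} shows that
$\widehat\Phi$ contributes $o(m^4)$ in the norm $|\cdot|_\Lambda$.

For the other term, $\widehat\chi(q)\,dq=(2\pi)^3\chi(0)\,d\nu(q)$, where
$d\nu=\pi^{-2}\alpha(\alpha^2+q^2)^{-2}dq$ is a probability measure which
concentrates at 0. Replace $q$ by 0 in the kernel of the $j$-th term of
\eqref{conv}. As $\|(e^{iq\cdot z_j}-1)u\|\le\|(e^{iq\cdot z_j}-1)\Psi\|$, the
error in $|\cdot|_\Lambda$ is at most
$Cm\,m_j\chi(0)(\int\beta_j\,d\nu+m^6)$, where
\[
\beta_j(q)=\int_\Lambda\big||k-q|^{-2}-|k|^{-2}\big|\,dk
+\|(e^{iq\cdot z_j}-1)\Omega\| .
\]
The $\beta_j$ are uniformly bounded, and each tends to 0 as $q\to0$. Dominated
convergence in $j$ yields
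\begin{equation}
\Big|\widehat{W\Psi}+\frac{4\pi m\chi(0)}{k^2}\,v\Big|_\Lambda=o(m^4),\qquad
v(k)=\sum_{j\in G'}m_je^{-ik\cdot z_j}u .
\label{source}
\end{equation}

\hd{Step 4. The momentum tail:}

Let $S(k)=(1+2mD(k)/k^2)^{-1}$. By \eqref{Dpos}, $0\le S(k)\le1$ and
$(1-S(k))^2\le2mD(k)/k^2$. The equation $(H_G-E_G)\Psi=r$ reads
\begin{equation}
\frac{k^2}{2m}\widehat\Psi(k)=S(k)\big(-\widehat{W\Psi}(k)+\widehat r(k)\big).
\label{eq}
\end{equation}
We show that $S(k)$ acts on $v(k)$ asymptotically as the identity. By
\eqref{app} and \eqref{mom},
\[
\av{T(0)}_u\le\av{T(0)}_\Psi\le2\av{T_G}_\Psi+\|p\Psi\|^2/M_F\le C .
\]
Put $u_j=e^{-ik\cdot z_j}u$. If $j\notin F$, the exponential shifts $p_j$ and
$\Pi$ by $-k$. If $j\in F$, it leaves $\Pi$ unchanged, and the squared gradient
of $k\cdot z_j$ on $X^F$ is $k^2(m_j^{-1}-M_F^{-1})$. In both cases
$\av{T(k)}_{u_j}\le2\av{T(0)}_u+k^2/m_j$.

Since $D(k)\le T(k)+|\la|$ and $m_j\le M$, we get $\av{D(k)}_{u_j}\le C/m_j$ for
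$k\in\Lambda$. Therefore
\[
|(1-S)v|_\Lambda\le C\sum_{j}m_j\min\{1,(m/m_j)^{1/2}\}\to0 .
\]
Insert \eqref{source} and $|\widehat r|_\Lambda=O(m^6)$ into \eqref{eq}, and
recall that $m\chi(0)$ is a constant times $m^4$. We obtain
\begin{equation}
\Big|\frac{|k|^4}{8\pi m^2\chi(0)}\,\widehat\Psi-v\Big|_\Lambda\to0 .
\label{tail}
\end{equation}

\pf{Proof of Lemma 4} The operator $Q$ commutes with all operations in $y$, and
with $e^{-ik\cdot z_j}$ for $j\notin F$. By \eqref{six}, $\|Q\Psi\|=O(m^6)$.
Hence $|Q\widehat\Psi|_\Lambda=O(m^6)$ and $\|Qu\|=O(m^6)$. The denominator in
\eqref{tail} is a constant times $m^5$, so $|Qv|_\Lambda\to0$. The terms of $Qv$
with $j\notin F$ have total norm at most $M\|Qu\|$. Thus
\[
\int_\Lambda\|Qw_ku\|\,dk\to0 .
\]
Now $\|Qw_ku\|=\|Qw_k(\chi u)\|$, and $\chi u\to\Omega$ by \eqref{six} and
\eqref{sep}. So $\int_\Lambda\|Qw_k\Omega\|\,dk=0$. The integrand is continuous
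and $\Lambda$ is arbitrary, which proves the lemma. \qed

\section{Richness}

Lemma 4 makes the kernel of $\rho_F$ invariant under a large algebra. Excluding
a kernel through such an invariance is an idea familiar from Lieb's work on the
Hubbard model \cite{Li}, where the invariance comes from reflection positivity.
Our algebra is commutative, so we need one further fact.

\hd{Positivity of the density:}

Let $n_F(\xi)=\|\Omega(\xi)\|_{\LL_F}^2$ be the probability density of
$\xi\in X^F$ in a ground state $\Omega$.

\hd{Lemma 5.} On every ball of $X^F$, $n_F$ is bounded below almost everywhere
by a positive constant.

\pf{Proof} Let $K\supset F$ and $\psi=n_K^{1/2}$. Since
$|\nabla\psi|\le\|\nabla\Omega\|_{\LL_K}$ pointwise, we have
$\av{T_K}_\psi\le C_0$ and $\av{H_K-E_K}_\psi\le\ep_K$. Put
$\psi'=e^{-2(H_K-E_K)}\psi$. The inequality $(1-e^{-2s})^2\le2s$ for $s\ge0$,
and the Trotter formula with $V_K\le0$, give
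\begin{equation}
\|\psi-\psi'\|^2\le2\ep_K,\qquad
\psi'\ge e^{2\la}e^{-2T_K}\psi\quad\mbox{pointwise}.
\label{heat}
\end{equation}
Let $g=\exp(-T_F-2T_F^K)\psi\ge0$. Then $\|g\|\le1$, and
$(\psi,g)\ge e^{-2C_0}$ by Jensen's inequality. Let $B=\{|\xi|\le R\}$ be any
ball so large that $\int_{X^F\setminus B}n_F\le e^{-4C_0}/4$. The Schwarz
inequality gives $\|1_Bg\|\ge e^{-2C_0}/2$.

The Gaussian kernels $\kappa_t$ of $e^{-tT_F}$ satisfy
$\kappa_2(\xi-\zeta)\ge c_R\,\kappa_1(\xi'-\zeta)$ for $\xi,\xi'\in B$ and all
$\zeta$, with $c_R>0$. Indeed $|\xi-\zeta|^2\le2|\xi'-\zeta|^2+8R^2$. Hence
\[
\psi'(\xi,\eta)\ge e^{2\la}c_R\,g(\xi',\eta)\qquad
(\xi,\xi'\in B,\ \eta\in X_F^K).
\]
Square this, integrate over $\eta$, and average over $\xi'\in B$. We obtain
$\int\psi'(\xi,\eta)^2d\eta\ge c^2$ on $B$, with $c>0$ independent of $K$. By
\eqref{heat}, for every measurable $Z\subset B$,
\[
\Big(\int_Zn_F\Big)^{1/2}=\|1_Z\psi\|\ge c|Z|^{1/2}-(2\ep_K)^{1/2}.
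\]
Letting $K$ increase to ${\bf N}$ gives $n_F\ge c^2$ almost everywhere on $B$.
\qed

\hd{The support of the local states:}

\pf{Proof of Theorem 2} We may assume $\sharp(F)\ge2$. We first show that
$\Omega\in\hh_F^s\otimes\LL_F$. Let $m_i=m_j$ with $i\ne j$, and let $\sigma$
exchange these two particles. Suppose $(1-\sigma)\Omega\ne0$, and let $\Omega'$
be its normalization. Since $\sigma$ commutes with $H_K$ for $K\ni i,j$,
\eqref{gs} gives $\av{H_K-E_K}_{\Omega'}\to0$. So $\Omega'$ is a ground state.

Its approximants \eqref{app} satisfy, by \eqref{Hardy},
\[
\|V_G\Psi_G\|\le M^2\big(2M\av{T_G}_{\Psi_G}\big)^{1/2}\le C .
\]
Hence $\|T_{\{i,j\}}\Psi_G\|\le\|T_G\Psi_G\|\le C'$, and
$\Omega'\in H^2(R^3;\LL_{\{i,j\}})$ as a function of $x_i-x_j$. It is therefore
continuous. Being odd, it vanishes at the origin, which contradicts Lemma 5.
Thus $\sigma\Omega=\Omega$, and $\operatorname{Ran}\rho_F\subset\hh^s_F$.

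Now let $Q$ be the orthogonal projection onto ${\cal N}=\hh_F^s\cap\ker\rho_F$.
Then $Q\Omega=0$, so $Qw_k\Omega=0$ by Lemma 4. This says that
$w_k^*{\cal N}\subset\ker\rho_F$. The $w_k$ preserve $\hh_F^s$, and
$w_k^*=w_{-k}$. Hence $Q$ commutes with every $w_k$.

Remove from $X^F$ the null set where two particles coincide. In the remainder,
choose a Borel fundamental domain $Y$ for the finite group of permutations
preserving the masses. Then $\hh_F^s\cong L^2(Y)$. The values of $w_k$ at
rational $k$ determine the measure $\sum_{j\in F}m_j\delta_{z_j}$, and this
measure determines the point of $Y$.

A countable family of Borel functions separating the points of a standard Borel
space generates its Borel field. So the $w_k$ generate the maximal abelian von
Neumann algebra $L^\infty(Y)$. Consequently $Q$ acts on $\hh_F^s$ as the
indicator function of a permutation invariant set $Z\subset X^F$. Then
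$\int_Zn_F=\|Q\Omega\|^2=0$. By Lemma 5, $Z$ is a null set, and
${\cal N}=\{0\}$. \qed

\hd{A model of the axioms:}

\pf{Proof of Theorem 3} The $\varphi_n$ exist by Lemma 1 and (b). Put
$\la_{G_n}=E_{G_n}$, and $\la_F=\la$ for all other $F$. Then
$H_F\phi_F=\la_F\phi_F$, and $|\la_F-\la|\le\ep_{G_n}$ whenever $\sharp(F)=n$.
The components $\phi_{G_n}$ are non-zero. So both forms of Axiom 1 hold.

By uniqueness and positivity, $\varphi_n\in\hh_{G_n}^s$. Hence
$\HH_F(\phi)\subset\hh_F^s$. Let $f\in\hh_F^s$ be orthogonal to $\HH_F(\phi)$.
Then $(f,\rho_F^{(n)}f)=0$ for the partial traces $\rho^{(n)}_F$ of all
$\varphi_n$ with $G_n\supset F$. By Lemma 3, a subsequence converges to the
local state $\rho_F$ of a ground state. Thus $(f,\rho_Ff)=0$, and $f=0$ by
Theorem 2.

So $\HH_F(\phi)=\hh_F^s$. This space is invariant under $e^{-itH_F}$, and equals
$\hh_F$ exactly when the masses in $F$ are distinct. If $\sharp(F)\ge2$, then
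$T_F$ is unbounded on $\hh_F^s$, so $H_F$ is unbounded above there by Lemma
1(iii). By (c), $\hh_F^s$ contains a non-zero absolutely continuous vector for
$H_F$. The local universe is therefore non-trivial. \qed

\section{Uncertainty of time}

Section 7 of \cite{K2} estimates the uncertainty of local time for two bodies,
by a formal calculation with undetermined constants. In our model the universe
supplies each local system with a definite state, and we can ask how well that
state distinguishes two local times. For a ground state and $\sharp(F)\ge2$, let
\[
\rho_F(t)=e^{-itH_F}\rho_Fe^{itH_F}
\]
be the evolution of the local state under its own clock.

\hd{Theorem 4.} For every $\tau>0$,
\begin{equation}
\inf_{|t-s|\ge\tau}\|\rho_F(t)-\rho_F(s)\|_1>0 .
\label{moves}
\end{equation}
For all $t$ and $s$,
\begin{equation}
\|\rho_F(t)-\rho_F(s)\|_1\le2\,(2\ep_F|t-s|)^{1/2}.
\label{slow}
\end{equation}

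\pf{Proof} We may take $s=0$. Choose an absolutely continuous unit vector
$f\in\hh_F^s$, as in the preceding proof. As $|t|\to\infty$, $e^{itH_F}f$ tends
weakly to 0. Since $\rho_F$ is compact, $(f,\rho_F(t)f)\to0$. By Theorem 2,
\[
\liminf_{|t|\to\infty}\|\rho_F(t)-\rho_F\|_1\ge(f,\rho_Ff)>0 .
\]
If $\rho_F(t)=\rho_F$ for some $t\ne0$, the same would hold at all integer
multiples of $t$, which is now excluded. Continuity in $t$ gives \eqref{moves}.

For \eqref{slow} we use the usual speed limit argument in terms of the mean
energy (cf.\ \cite{ML}). Since $|e^{-ix}-1|^2\le2|x|$, \eqref{gs} gives
$\|(e^{-it(H_F-E_F)}-1)\Omega\|^2\le2\ep_F|t|$. The projections onto two unit
vectors differ in trace norm by at most twice the distance of the vectors.
Partial traces do not increase this norm. \qed

\medskip
By \eqref{moves}, the local state determines the local time, and the clock never
recurs. By \eqref{slow}, a single reading has limited resolution. Indeed, a
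measurement deciding between two equally likely states $\rho,\rho'$ errs with
probability at least $\frac12-\frac14\|\rho-\rho'\|_1$ \cite{He}. To distinguish
two local times $\Delta t$ apart with error probability at most $\frac14$, one
therefore needs $\Delta t\ge1/(8\ep_F)$. Restoring $\hbar$ and Newton's constant
$G_{\rm N}$, this is
\begin{equation}
\Delta t\ge\frac{\hbar^3}{4G_{\rm N}^2M^2\sum_{j\notin F}m_j^3}.
\label{unc}
\end{equation}
For example, if $m_j=2^{-j}$ and $F=G_n$, then $\Delta t\ge\frac74\cdot8^n$ in
our units. The bound is governed by the masses left outside the local system,
and it diverges as $F$ exhausts the universe.

\section{Concluding discussions}

We collect what has been proved for Newtonian particles of finite total mass,
and what has not.

\hd{Total universe:}
\begin{itemize}
\item The Hamiltonian of infinitely many particles exists as a selfadjoint
operator, and it has a pure ground state.
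\item The finite ground states form a model of Axioms 1--3. This model is rich
exactly when the masses are distinct.
\end{itemize}

\hd{Local systems and local times:}
\begin{itemize}
\item Permutation symmetry is the only restriction on the states available to a
local system.
\item Every local system of at least two particles has scattering states, and
its own state determines its local time.
\item The resolution of that time is limited by \eqref{unc}, and is lost in the
limit of the total universe.
\end{itemize}

\hd{Remaining questions:}
\begin{itemize}
\item We have not proved that the ground state is unique. Theorems 2 and 4 hold
for all ground states.
\item The proof of richness uses arbitrarily light particles. It does not cover
finite atoms, infinite total mass, or excited states of the universe.
\item We do not claim that \eqref{unc} is sharp.
\item The relativistic Axioms 4--6 of \cite{K2} have not been used, and their
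status is unchanged.
\end{itemize}

\end{document}
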